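\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\mcK}{\mathcal K}
\numberwithin{equation}{section}

\title{Indivisibility of convex sets in normed spaces with few isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isometric dissection problem asks whether a convex body in a normed space can be partitioned into $m\ge 2$ pairwise isometric sets, with no regularity assumption on the pieces. We prove that for a generic norm on $\R^d$ the answer is negative for every convex body and every $m$. The main step extends Gustin's theorem on intervals to all dimensions: no nonempty bounded convex set, closed or open, is a disjoint union of $m \ge 2$ translates of $A$ and $-A$. When the linear parts of the congruences generate a finite $p$-group, we show that $p$ must divide $m$.
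\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a subset of a real normed space $E$. One says that $K$ is \emph{$m$-divisible} if there are a set $A$ and surjective isometries $g_1,\ldots,g_m$ of $E$ such that $K=\bigsqcup_{i=1}^m g_iA$. It is \emph{indivisible} if this happens for no $m \ge 2$. The set $A$ is arbitrary, and every point of $K$ has to be covered exactly once.

For closed convex sets the subject goes back to van der Waerden, who asked whether the disc is $2$-divisible (it is not). Gustin \cite{Gustin} proved that bounded closed intervals and bounded open intervals are indivisible. Wagon \cite{Wagon} showed that the Euclidean ball of $\R^d$ is not $m$-divisible for $2 \le m \le d$, and Edelstein \cite{Edelstein} obtained a similar result for strictly convex spaces. The question for general convex sets, known as the \emph{isometric dissection problem}, was studied by Hertel \cite{Hertel} and by Edelstein, Johnson and Thompson \cite{EJT}.

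In dimension at least $2$ much less is known when the number of pieces is unrestricted. Richter \cite{Richter} proved that a generic convex body in Euclidean space is indivisible. On the other hand, Kiss and Laczkovich \cite{KL} showed that the Euclidean ball of $\R^3$ is $m$-divisible for every $m \ge 22$, and Kiss and Somlai \cite{KS} divided the balls of dimension $4$ and of every dimension $d \ge 6$.

Our main result says that such examples do not exist for a typical norm. It covers every convex body, and the isometries between the pieces are not assumed to extend to the ambient space.

\begin{theorem*}[see Theorem \ref{t:generic}]~

Let $d \ge 1$. For a comeager set of norms on $\R^d$, no compact convex set with nonempty interior can be partitioned into $m \ge 2$ pairwise isometric subsets.
\end{theorem*}

A generic norm has no linear isometries other than $\pm 1$, so the heart of the matter is a statement about affine maps. It holds in any dimension, finite or not.

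\begin{theorem*}[see Theorem \ref{t:convex}]~

Let $K$ be a nonempty bounded convex subset of a real normed space, either closed or open. Assume that $K=\bigsqcup_{i=1}^m g_iA$, where the $g_i$ are affine bijections whose linear parts generate a finite group $H$. Then $m=1$ in each of the following cases:
\begin{itemize}
\item $H$ has at most two elements.
\item $H$ is a $p$-group, for a prime $p$ which does not divide $m$.
\item The group generated by $g_1,\ldots,g_m$ is torsion-free.
\end{itemize}
\end{theorem*}

On the real line the first item is Gustin's theorem. Together with a result of Jarosz \cite{Jarosz}, it implies that every real Banach space has an equivalent norm for which all nonempty bounded closed convex sets are indivisible.

The obstruction is the Euler characteristic. If $A$ had one, we would get $\pm 1=m\chi(A)$. However, $\chi$ has no additive, translation-invariant extension to all bounded sets. Indeed, for irrational $\theta$ the set $\{n\theta \bmod 1 \colon n \ge 0\}\subset[0,1)$ is equidecomposable, using two translations, with itself minus a point.

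To get around this we write the partition as an equation $T\one_A=\one_K$, where $T=\sum g_i$ belongs to a group ring. When a certain determinant is nonzero, the equation forces $A$ to have an Euler characteristic. In the remaining case of the first item, $T$ factors modulo $2$ through $1+h$ for an affine involution $h$, and a parity argument applies.

Some of the ingredients are classical. Encoding tilings in a group ring is a standard device, the construction of $\chi$ by sweeping is Hadwiger's \cite{Hadwiger}, and Lemma \ref{l:smith} is the usual congruence of Smith theory. I make no claim of novelty in dimension $1$.

These results do not solve the isometric dissection problem for every norm. In particular they do not decide whether a disc or a square is divisible in the Euclidean plane. For the square, with linear parts among its eight symmetries, they only exclude odd values of $m>1$.

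The article is organized as follows. We first set up the Euler characteristic and prove a division lemma. We then treat the case of a nonzero determinant, followed by the case of two orientations. After that we derive the consequences for normed spaces, and we end with two questions.

\section{Constructible functions}

\subsection{Some vocabulary}
Until Section \ref{s:normed}, $V$ is a finite-dimensional real vector space. We fix one of the following two families and call it $\mcK$:
\begin{itemize}
\item the nonempty compact convex subsets of $V$ (the \emph{compact case});
\item the nonempty bounded convex subsets of $V$ which are open in their affine hull (the \emph{open case}).
\end{itemize}
Both families are stable under affine bijections and nonempty finite intersections. In both cases every bounded set is contained in a member of $\mcK$.

\begin{defn}
Let $k$ be one of $\Z$, $\Q$, $\F_2$. We denote by $F(k)$ the $k$-module of all functions $V \to k$ with bounded support, and by $C(k)$ the submodule spanned by $\{\one_K \colon K \in \mcK\}$. A set $X \subset V$ is \emph{constructible} if $\one_X \in C(\Z)$.
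\end{defn}

The module $C(k)$ is closed under pointwise products. If $\ell$ is an affine function on $V$, then $C(k)$ is also closed under multiplication by $\one_{\{\ell=0\}}$ and by $\one_{\{\ell>0\}}$. In the compact case the second assertion follows from $\one_{\{\ell>0\}}=\one_{\{\ell\ge 0\}}-\one_{\{\ell=0\}}$.

An affine bijection $g$ acts on functions by $(gf)(x)=f(g^{-1}x)$, so that $g\one_A=\one_{gA}$. Thus $F(k)$ and $C(k)$ are left $k[\Gamma]$-modules for any group $\Gamma$ of affine bijections. We write $\tau_v$ for the translation by $v$, and $\varepsilon(T)$ for the sum of the coefficients of $T \in k[\Gamma]$.

\begin{lemma}\label{l:integral}
If $f \in C(\Q)$ takes only integer values, then $f \in C(\Z)$.
\end{lemma}

\begin{proof}
Assume that $f$ is a linear combination of $\one_{K_1},\ldots,\one_{K_r}$, with $K_j \in \mcK$. Then $f(x)$ only depends on $S(x)=\{j \colon x \in K_j\}$, and it is $0$ when $S(x)$ is empty. Hence there are integers $n_S$ such that
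\[ f=\sum_{S \ne \emptyset} n_S \prod_{j \in S}\one_{K_j}\prod_{j \notin S}(1-\one_{K_j}). \]
Expanding the products gives an integral combination of indicator functions of intersections of the $K_j$.
\end{proof}

\subsection{The Euler characteristic}
The next fact is classical. We recall the argument, since it handles both choices of $\mcK$ at once.

\begin{prop}\label{p:euler}
There is a unique additive map $\chi \colon C(\Z) \to \Z$ such that, for every $K \in \mcK$, one has $\chi(\one_K)=1$ in the compact case and $\chi(\one_K)=(-1)^{\dim K}$ in the open case. It is invariant under affine bijections.
\end{prop}

\begin{proof}
Uniqueness is clear, and it implies invariance. We prove existence by induction on $\dim V$, the case of dimension $0$ being trivial.

For a step function $\varphi \colon \R \to \Z$ with finitely many steps, set
\[ I(\varphi)=\sum_{t \in \R}\big(\varphi(t)-\varphi(t^+)\big). \]
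The map $I$ is additive. It takes the value $1$ on the indicator of a nonempty compact interval, and $-1$ on that of a nonempty bounded open interval.

Fix a nonzero linear form $\ell$. For $f \in C(\Z)$, let $\varphi_f(t)$ be the Euler characteristic of the restriction of $f$ to the hyperplane $\{\ell=t\}$. This is defined by the induction hypothesis, and it is additive in $f$.

Let $f=\one_K$ with $K \in \mcK$. In the compact case $\varphi_f$ is the indicator of the compact interval $\ell(K)$. In the open case, set $j=\dim K$. If $\ell$ is constant on $K$, then $\varphi_f$ is $(-1)^j$ times the indicator of a point. Otherwise it is $(-1)^{j-1}$ times the indicator of an open interval. So $\chi(f)=I(\varphi_f)$ has the required properties.
\end{proof}

We write $\chi(X)=\chi(\one_X)$ when $X$ is constructible.

Reduction modulo $2$ maps $C(\Z)$ onto $C(\F_2)$. If $f$ is in the kernel, then $f/2 \in C(\Z)$ by Lemma \ref{l:integral}, so $\chi(f)$ is even. Therefore $\chi$ induces an invariant linear map $C(\F_2) \to \F_2$, which we still call $\chi$. For $k=\Z$ or $\F_2$, invariance gives
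\begin{equation}\label{e:aug}
\chi(Tf)=\varepsilon(T)\chi(f) \qquad (T \in k[\Gamma],\ f \in C(k)).
\end{equation}

\begin{lemma}\label{l:smith}
Let $h$ be an affine bijection with $h^2=1$. Assume that $c \in C(\F_2)$ satisfies $hc=c$ and vanishes at every fixed point of $h$. Then $\chi(c)=0$.
\end{lemma}

\begin{proof}
The map $h$ fixes the midpoint of $0$ and $h(0)$, so after moving the origin we may assume that $h$ is linear. Its fixed space is then the common kernel of finitely many linear forms $\ell$ such that $\ell \circ h=-\ell$.

For one such form, set $c_0=c\one_{\{\ell=0\}}$ and $c_+=c\one_{\{\ell>0\}}$. Both belong to $C(\F_2)$, and $c=c_0+c_++hc_+$. Thus $\chi(c)=\chi(c_0)$. Since $c_0$ is again $h$-invariant, we can repeat this with each of the other forms. We end up with the product of $c$ and the indicator of the fixed space, which is $0$.
\end{proof}

\subsection{Dividing by a combination of translations}
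The following lemma is what allows us to deal with arbitrary pieces.

\begin{lemma}\label{l:division}
Let $k$ be $\Q$ or $\F_2$, and let $D=\sum_v d_v\tau_v$ be a nonzero finite $k$-linear combination of translations. If $f \in F(k)$ and $Df \in C(k)$, then $f \in C(k)$.
\end{lemma}

\begin{proof}
Choose a linear form $\ell$ which is injective on $\{v \colon d_v \ne 0\}$, and let $v_0$ minimize $\ell$ on this set. Multiplying $D$ by $d_{v_0}^{-1}\tau_{-v_0}$, we may assume that $D=1-r$, where $r$ is a combination of translations $\tau_v$ with $\ell(v)\ge\delta$ for some $\delta>0$. For every $n$ we have
\[ f=(1+r+\cdots+r^{n-1})Df+r^nf . \]

Pick $B \in \mcK$ containing the support of $f$. On the support of $r^nf$ one has $\ell \ge \inf_B \ell+n\delta$. For large $n$ this support is disjoint from $B$, and then
\[ f=\one_B \cdot \big((1+r+\cdots+r^{n-1})Df\big) \in C(k). \qedhere \]
\end{proof}

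\section{Automatic regularity of the pieces}

Let $\Gamma$ be a group of affine bijections of $V$ whose group $H$ of linear parts is finite, and let $\Lambda$ be its subgroup of translations. Since $\Lambda$ is abelian and torsion-free, $\Z[\Lambda]$ is a commutative domain. The ring $\Z[\Gamma]$ is a free left $\Z[\Lambda]$-module of rank $|H|$, with a basis made up of coset representatives.

\begin{defn}
For $T \in \Z[\Gamma]$, we denote by $\Delta(T) \in \Z[\Lambda]$ the determinant of the $\Z[\Lambda]$-linear map $U \mapsto UT$ from $\Z[\Gamma]$ to itself.
\end{defn}

\begin{prop}\label{p:regular}
Assume that $\Delta(T) \ne 0$. If $f \in F(\Z)$ and $Tf \in C(\Z)$, then $f \in C(\Z)$.
\end{prop}

\begin{proof}
The adjugate matrix shows that the image of $U \mapsto UT$ contains $\Delta(T)\Z[\Gamma]$. In particular $UT=\Delta(T)$ for some $U \in \Z[\Gamma]$. Hence $\Delta(T)f=U(Tf)$ belongs to $C(\Z)$. Lemma \ref{l:division} gives $f \in C(\Q)$, and we conclude by Lemma \ref{l:integral}.
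\end{proof}

For the second case of the next result we use a theorem of Farkas and Snider \cite{FS}: the rational group algebra of a torsion-free polycyclic-by-finite group has no zero divisors. That case is not needed for our results on generic norms.

\begin{theorem}\label{t:regular}
Let $X=\bigsqcup_{i=1}^m g_iA$ be a constructible set, where the $g_i$ are affine bijections of $V$ whose linear parts generate a finite group $H$. Assume that one of the following holds:
\begin{enumerate}
\item $H$ is a $p$-group, for a prime $p$ which does not divide $m$.
\item $\Gamma=\langle g_1,\ldots,g_m\rangle$ is torsion-free.
\end{enumerate}
Then $A$ is constructible and $\chi(X)=m\chi(A)$.
\end{theorem}

\begin{proof}
Set $T=\sum_i g_i \in \Z[\Gamma]$. The set $A$ is bounded and $T\one_A=\one_X$. By Proposition \ref{p:regular} and \eqref{e:aug}, it is enough to check that $\Delta(T) \ne 0$.

In the first case, let $\bar T$ be the image of $T$ in $\F_p[H]$. Apply $\varepsilon$ to each entry of the matrix defining $\Delta(T)$, and reduce modulo $p$. The result is the matrix of right multiplication by $\bar T$ on $\F_p[H]$. The augmentation ideal of $\F_p[H]$ is nilpotent because $H$ is a $p$-group, and it contains $\bar T-m$. So $\bar T$ is invertible, and $\varepsilon(\Delta(T))$ is not divisible by $p$.

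In the second case, $\Gamma$ is finitely generated and has an abelian subgroup of finite index, so it is polycyclic-by-finite. By the theorem of Farkas and Snider, $U \mapsto UT$ is injective. An injective endomorphism of a free module of finite rank over a commutative domain has nonzero determinant.
\end{proof}

Some assumption is needed here. If $X=[-2,-1]\cup[1,2]$, then $X=A \sqcup (-A)$ for any set $A \subset X$ containing exactly one point from each pair $\{x,-x\}$. Such an $A$ need not be constructible, or even measurable.

\section{Pieces with two orientations}\label{s:two}

In this section $\sigma \ne 1$ is a linear map of $V$ with $\sigma^2=1$, the main example being $\sigma=-1$. We consider maps of the form $\tau_v$ or $\tau_v\sigma$. The example above shows that the pieces may now be irregular. We will instead find an intermediate function which is constructible.

\subsection{A factorization modulo $2$}
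Let $\Lambda$ be a finitely generated $\sigma$-invariant subgroup of $V$, and let $R=\F_2[\Lambda]$ be the span of $\{\tau_v \colon v \in \Lambda\}$. This is a ring of Laurent polynomials in finitely many variables. So it is a unique factorization domain, and its units are the $\tau_v$.

We denote by $r \mapsto \bar r$ the automorphism of $R$ sending $\tau_v$ to $\tau_{\sigma v}$. Note that $\sigma r=\bar r\sigma$. For $a,b \in R$, expanding gives
\begin{equation}\label{e:adj}
(\bar a+b\sigma)(a+b\sigma)=a\bar a+b\bar b .
\end{equation}

\begin{lemma}\label{l:factor}
Let $a,b \in R$ be not both zero, and assume that $a\bar a=b\bar b$. Then there exist nonzero $e,\alpha \in R$ and $v \in \Lambda$ such that $h=\tau_v\sigma$ satisfies $h^2=1$ and
\[ a+b\sigma=e\,(1+h)\,\alpha . \]
\end{lemma}

\begin{proof}
As $R$ is a domain, $a$ and $b$ are both nonzero. Let $e$ be a greatest common divisor, and write $a=e\alpha$, $b=e\beta$. Then $\alpha$ and $\beta$ are coprime, and $\alpha\bar\alpha=\beta\bar\beta$.

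It follows that $\alpha$ divides $\bar\beta$, and that $\beta$ divides $\bar\alpha$. Applying $r \mapsto \bar r$ to the second relation, we see that $\bar\beta$ divides $\alpha$. Hence $\alpha$ and $\bar \beta$ are associates, and $\beta=\tau_v\bar\alpha$ for some $v \in \Lambda$.

Now $\alpha\bar\alpha=\beta\bar\beta=\tau_{v+\sigma v}\,\alpha\bar\alpha$, so $v+\sigma v=0$. This means that $h^2=1$. Finally,
\[ (1+h)\alpha=\alpha+\tau_v\bar\alpha\sigma=\alpha+\beta\sigma. \qedhere \]
\end{proof}

\subsection{The parity obstruction}

\begin{theorem}\label{t:two}
Let $X=\bigsqcup_{i=1}^m g_iA$ be a constructible set, where the linear part of each $g_i$ is $1$ or $\sigma$. If $m$ is odd, then $m$ divides $\chi(X)$. If $m$ is even, then $\chi(X)$ is even.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{t:regular} with $p=2$. Assume from now on that $m$ is even, and work over $\F_2$.

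Let $\Lambda$ be generated by the vectors $g_i(0)$ and their images under $\sigma$. Write $T=\sum_i g_i=a+b\sigma$ with $a,b \in R$. Setting $f=\one_A \in F(\F_2)$, we have
\[ Tf=\one_X \in C(\F_2), \qquad \varepsilon(T)=0. \]
If $T=0$ then $X$ is empty and there is nothing to prove, so we suppose that $T \neq 0$.

Assume first that $D=a\bar a+b\bar b$ is nonzero. By \eqref{e:adj}, $Df=(\bar a+b\sigma)\one_X$ belongs to $C(\F_2)$. Lemma \ref{l:division} gives $f \in C(\F_2)$, whence $\chi(\one_X)=\varepsilon(T)\chi(f)=0$ in $\F_2$.

Assume next that $D=0$. Write $T=e(1+h)\alpha$ as in Lemma \ref{l:factor}, and set
\[ c=(1+h)(\alpha f) \in F(\F_2). \]
Then $ec=\one_X$, so $c \in C(\F_2)$ by Lemma \ref{l:division}. For every $x$ we have
\[ c(x)=(\alpha f)(x)+(\alpha f)(hx). \]
Hence $c$ is $h$-invariant and vanishes at the fixed points of $h$. Lemma \ref{l:smith} yields $\chi(c)=0$, and so $\chi(\one_X)=\varepsilon(e)\chi(c)=0$ in $\F_2$.
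\end{proof}

\section{Convex sets in normed spaces}\label{s:normed}

\subsection{Congruences with finitely many linear parts}

\begin{theorem}\label{t:convex}
Let $K$ be a nonempty bounded convex subset of a real normed space $E$, either closed or open. Assume that $K=\bigsqcup_{i=1}^m g_iA$, where the $g_i$ are affine bijections of $E$ whose linear parts generate a finite group $H$. Then $m=1$ in each of the following cases:
\begin{enumerate}
\item $|H| \le 2$.
\item $H$ is a $p$-group, for a prime $p$ which does not divide $m$.
\item $\Gamma=\langle g_1,\ldots,g_m \rangle$ is torsion-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a finite subset of $E$ which contains a point of $K$, all the vectors $g_i(0)$, and for each $h \in H \setminus\{1\}$ a vector not fixed by $h$. Let $V$ be the span of its $H$-orbit. Then $V$ is finite-dimensional, each $g_i$ maps $V$ onto itself, and both $H$ and $\Gamma$ act faithfully on $V$. Moreover
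\[ K \cap V=\bigsqcup_{i=1}^m g_i(A \cap V). \]

The set $K \cap V$ is nonempty, bounded and convex, and it is either compact or open in $V$. For the corresponding choice of $\mcK$ it is constructible, with $\chi(K \cap V)=\pm1$. Cases (2) and (3) now follow from Theorem \ref{t:regular}. Case (1) follows from Theorem \ref{t:two} when $|H|=2$, and from case (2) when $H$ is trivial.
\end{proof}

The half-open interval $[0,1)$ shows that one cannot allow arbitrary bounded convex sets in this statement.

Say that a real normed space has \emph{trivial isometries} if its only surjective linear isometries are $\pm 1$. By the Mazur--Ulam theorem, every surjective isometry of a real normed space is affine. So the first case of Theorem \ref{t:convex} has the following consequence.

\begin{cor}\label{c:trivial}
In a real normed space with trivial isometries, every nonempty bounded convex set which is closed or open is indivisible.
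\end{cor}

Jarosz \cite{Jarosz} proved that every real Banach space admits an equivalent norm with trivial isometries. Corollary \ref{c:trivial} thus applies to every such space after renorming.

For $1 \le q \le \infty$ and $q \ne 2$, the linear isometry group of the two-dimensional space $\ell_q^2$ is dihedral of order $8$. The second case of Theorem \ref{t:convex} then gives the next statement.

\begin{cor}\label{c:lq}
For $q \ne 2$ and odd $m \ge 3$, no nonempty compact convex subset of $\ell_q^2$ is $m$-divisible.
\end{cor}

\subsection{Isometries defined only on the pieces}
We now drop the assumption that the congruences are defined on the whole space. We use a theorem of Mankiewicz \cite{Mankiewicz}: an isometry from a nonempty connected open subset of a real normed space onto an open subset of another one extends to an affine isometry between the two spaces.

\begin{prop}\label{p:extend}
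Let $E$ be a finite-dimensional strictly convex normed space, and let $A \subset E$ be dense in some open ball. Then every distance-preserving map $\varphi \colon A \to E$ is the restriction of a surjective affine isometry of $E$.
\end{prop}

\begin{proof}
The map $\varphi$ extends to a distance-preserving map on the closure of $A$, which contains an open ball $B$. By invariance of domain $\varphi(B)$ is open. So $\varphi$ agrees on $B$ with a surjective affine isometry $g$, by Mankiewicz's theorem.

Fix $x \in A$ and set $x'=g^{-1}\varphi(x)$. Then $\|y-x\|=\|y-x'\|$ for all $y \in B$. Suppose that $w=x'-x$ is nonzero. Fix $y \in B$ and consider the convex function $N(t)=\|y-x+tw\|$. For $t$ near $0$ we have $y+tw \in B$, whence $N(t)=N(t-1)$.

In particular $N(-1)=N(0)$. For small $\delta>0$, convexity then gives
\[ N(-1+\delta) \le N(0) \le N(\delta)=N(-1+\delta). \]
So $N$ takes the same value at $-1$, $-1+\delta$ and $0$. Three distinct collinear points thus have the same norm, which contradicts strict convexity. Hence $x'=x$, that is, $\varphi(x)=g(x)$.
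\end{proof}

\begin{theorem}\label{t:intrinsic}
Let $E$ be a finite-dimensional strictly convex normed space with trivial isometries. Then no compact convex subset of $E$ with nonempty interior can be partitioned into $m \ge 2$ pairwise isometric subsets.
\end{theorem}

\begin{proof}
A finite union of nowhere dense sets is nowhere dense, so one piece $A$ of such a partition would be dense in some open ball. By Proposition \ref{p:extend}, all the pieces would be images of $A$ under surjective isometries of $E$. This contradicts Corollary \ref{c:trivial}.
\end{proof}

\subsection{Generic norms}
Let $\mathcal N_d$ be the set of all norms on $\R^d$, with the topology of uniform convergence on bounded sets. It is an open subset of the complete metric space of seminorms, hence a Baire space. The next lemma is folklore, and we include a proof for completeness.

\begin{lemma}\label{l:generic}
The strictly convex norms with trivial isometries form a dense $G_\delta$ subset of $\mathcal N_d$.
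\end{lemma}

\begin{proof}
This is obvious for $d=1$, so assume that $d \ge 2$. We show that each of the two conditions defines a dense $G_\delta$ set.

For each $n$, the norms whose unit sphere contains a segment of Euclidean length at least $1/n$ form a closed set. So strict convexity is a $G_\delta$ condition. It is dense, because adding any positive multiple of the Euclidean norm to a norm produces a strictly convex one.

For each compact $L \subset \mathrm{GL}_d(\R) \setminus \{\pm 1\}$, the norms which admit an isometry in $L$ form a closed set. Countably many such $L$ cover $\mathrm{GL}_d(\R) \setminus \{\pm1\}$, so having trivial isometries is a $G_\delta$ condition.

To see that it is dense, note that every norm can be approximated by one whose unit ball is a polytope with distinct vertices $\pm v_1,\ldots,\pm v_n$, where $n>2d$. After a small perturbation we may assume that the $nd$ coordinates of $v_1,\ldots,v_n$ are algebraically independent over $\Q$.

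Let $u$ be a linear isometry of such a norm. There is a permutation $\pi$ with $uv_i=\pm v_{\pi(i)}$ for all $i$. Set $S=\{1,\ldots,d\}\cup\{\pi(1),\ldots,\pi(d)\}$, and let $k_S$ be the field generated by the coordinates of the $v_i$ for $i \in S$. Since $v_1,\ldots,v_d$ is a basis, the matrix of $u$ has entries in $k_S$.

Pick $j \notin S$. If $\pi(j) \ne j$, the equality $v_j=\pm u^{-1}v_{\pi(j)}$ expresses the coordinates of $v_j$ rationally in terms of those of the other $v_i$, which is impossible. So $(u-\eta)v_j=0$ for some $\eta \in \{\pm1\}$. The coordinates of $v_j$ are linearly independent over $k_S$, and therefore $u=\eta$.
\end{proof}

Combining Lemma \ref{l:generic} with Theorem \ref{t:intrinsic}, we obtain our main result.

\begin{theorem}\label{t:generic}
For every $d \ge 1$ there is a dense $G_\delta$ set of norms on $\R^d$ for which no compact convex set with nonempty interior can be partitioned into $m \ge 2$ pairwise isometric subsets.
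\end{theorem}

By the theorem of Kiss and Laczkovich \cite{KL}, this conclusion does not hold for every norm on $\R^3$.

\section{Concluding remarks and questions}

Lemma \ref{l:factor} is specific to groups of order $2$. For a larger $p$-group $H$, I do not know how to treat the case where $p$ divides $m$ and the determinant vanishes. The first unresolved instances are planar.

\begin{question}
Is the closed unit ball of $\ell_q^2$ indivisible for $q \ne 2$? In particular, can the closed square be partitioned into an even number of sets which are congruent under translations and the eight symmetries of the square?
\end{question}

The Euclidean balls divided in \cite{KL} and \cite{KS} live in spaces with infinite linear isometry groups. It is natural to ask whether this is necessary.

\begin{question}
Is there a finite-dimensional normed space with a finite linear isometry group in which some convex body is $m$-divisible for some $m \ge 2$?
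\end{question}

\end{document}
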